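\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\tri}{\triangle}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The structure of sets with small vertex boundary in the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for subsets of the $n$-cube whose vertex boundary is within a factor $1+\lambda/n$ of that of a Hamming ball. Keevash and Long showed that for small $\lambda$ such a set is a ball up to a small fraction of one layer, and that this fails for $\lambda=1$. We treat every $\lambda\ge1$ and every size up to $2^{n-1}$. Up to an $\eps$ fraction of one layer, the set agrees with a Hamming ball on each part of a partition into subcubes of codimension at most $2^{O(\lambda/\eps)}$, and this bound is best possible. We also show that the set is equally close to a union of boundedly many Hamming balls of the whole cube.
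\end{abstract}

\section{Introduction}

Once an isoperimetric problem has been solved, two structural questions remain. The first is whether a set with almost minimal boundary must be close to a minimiser. The second is what a set looks like when its boundary is small, but too large for that conclusion to hold. For the edge boundary in the cube $Q_n=\{0,1\}^n$ both are well understood. The first was answered in \cite{Ellis,EKL}. The second is the subject of Friedgut's junta theorem \cite{Friedgut} and of the theorems of Keevash and Long \cite{KLedge} and Keller and Lifshitz \cite{KeLi} on approximation by unions of subcubes.

We study the second question for the \emph{vertex boundary} $\pl A$, the set of vertices outside $A$ with a neighbour in $A$. Write $N(A)=A\cup\pl A$, let $S_k$ be the layer of vertices of weight $k$, and let $B_k=S_0\cup\dots\cup S_k$. Harper's theorem \cite{Harper} says that among sets of a given size, $|N(A)|$ is minimised by a set of the form $B_{k-1}\cup F$ with $F\subset S_k$. We call any set of this form a \emph{segment}.

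Keevash and Long \cite{KL} proved that if $\eps\in(0,1)$, $|A|=|B_r|$ and $|\pl A|\le(1+10^{-3}\eps/n)\binom{n}{r+1}$, then $A$ differs from a Hamming ball in at most $\eps\binom{n-1}{r}$ points. They also obtained a version for other sizes. Przykucki and Roberts \cite{PR} allowed a larger boundary when the radius is at most $\log n/(3\log\log n)$, and R\"aty \cite{Raty} studied cases of equality. The hypothesis in \cite{KL} cannot be relaxed by more than a constant: for odd $n$, the majority set on $n-2$ of the coordinates has $1+1/n$ times the minimum boundary, and is half a layer away from every ball. Stability for larger boundaries was raised there as an open problem.

Our main result keeps the accuracy of \cite{KL} and allows any boundary. Let $V_n$ be the function with $V_n(k)=|B_k|$ for integers $k$ that is linear between consecutive integers. The \emph{radius} of a set of size $v$ is the $s\in[-1,n]$ with $V_n(s)=v$. Put
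\[ b_n(v)=V_n(s+1)-V_n(s),\qquad \omega=\tfrac{s+1}{n}\,b_n(v). \]
Harper's theorem implies that $|\pl A|\ge b_n(|A|)$ for non-empty $A$ (compare \cite{BL}). If $v=|B_r|$ then $b_n(v)=\binom{n}{r+1}$ and $\omega=\binom{n-1}{r}$, which are the quantities above. We consider sets satisfying
\begin{equation}\label{hyp}
0<|A|\le 2^{n-1}\qquad\text{and}\qquad |\pl A|\le\big(1+\tfrac{\lambda}{n}\big)b_n(|A|).
\end{equation}
We call $H$ a \emph{piecewise ball of depth $d$} if $Q_n$ has a partition into subcubes of codimension at most $d$, each of which meets $H$ in a Hamming ball of that subcube. The empty set counts as a ball.

\begin{thm}\label{main}
There is an absolute constant $C$ such that if $\lambda\ge1$, $0<\eps\le\lambda$ and $A\subset Q_n$ satisfies \eqref{hyp}, then $|A\tri H|\le\eps\omega$ for some piecewise ball $H$ of depth at most $2^{C\lambda/\eps}$.
\end{thm}

\noindent\textbf{Remarks.}
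\begin{enumerate}[(i)]
\item The bound does not depend on $n$ or $|A|$. It is optimal up to the value of $C$, by Theorem \ref{sharp} below.
\item The example above shows that no estimate for the distance to a single ball can give this accuracy.
\item Some upper bound on $|A|$ is needed. The complement of $\lfloor n/2\rfloor$ far-apart balls of radius $1$ satisfies the boundary condition with $\lambda=O(1)$, but is at distance $\Omega(\omega)$ from every piecewise ball of bounded depth.
\end{enumerate}

One may prefer to approximate by balls of the whole cube. This is also possible.

\begin{thm}\label{union}
There are absolute constants $C,c>0$ such that the following hold for $A,\lambda,\eps$ as in Theorem \ref{main}.
\begin{enumerate}[(i)]
\item There is a union $U$ of at most $2^{2^{2^{C\lambda/\eps}}}$ Hamming balls with $|A\tri U|\le\eps\omega$.
\item If $A$ has radius at least $(\frac12-c\eps/\lambda)n$, then we can take $U$ to be a union of at most $2^{|J|}$ balls whose centres agree outside a set $J$ of at most $2^{C\lambda/\eps}$ coordinates.
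\end{enumerate}
\end{thm}

For fixed $\lambda$ and $\eps$, part (ii) covers all sets of size $2^{n-o(n)}$. It says that such a set is essentially a Hamming ball whose radius is a junta. The set $U$ in (ii) is a piecewise ball of depth $|J|$, so the next result shows that the bound on $|J|$ is also optimal. We do not know whether the third exponential in (i) can be removed.

\begin{thm}\label{sharp}
There is $c>0$ such that for all $\lambda\ge1$ and $0<\eps\le c$, and all sufficiently large odd $n$, some $A$ of size $2^{n-1}$ satisfies \eqref{hyp} and has the following property. If $H$ is a piecewise ball with $|A\tri H|\le\eps\omega$, then its partition has at least $2^{2^{c\lambda/\eps}}$ parts.
\end{thm}

The plan of splitting the cube until no influential coordinate remains comes from the work on edge boundaries \cite{KLedge,KeLi}. Our first new ingredient is the choice of coordinate. If we split along the one that divides $A$ most evenly, then the excess over the isoperimetric bound is superadditive, and it pays for any deviation from the way a ball would be divided. The second is an analogue of the Kahn--Kalai--Linial theorem \cite{KKL}: if every coordinate divides $A$ almost as it divides a ball, then $A$ is very close to a ball. Near the middle layer we use a different argument, which follows the barycentre of $A$ along a random branch of the splitting, in the spirit of Eldan's work on Gaussian stability \cite{Eldan}.

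Section 2 collects estimates for layers of the cube. Section 3 develops the splitting process and deals with sets of small radius. Sections 4 and 5 treat intermediate radius and radius close to $n/2$. We prove Theorems \ref{main} and \ref{union} in Section 6 and Theorem \ref{sharp} in Section 7, and end with some remarks.

\medskip\noindent\textbf{Notation.} We write $|x|$ for the weight of $x$, $x_J$ for its restriction to $J\subset[n]$, and $B(z,r)$ for the ball of radius $r$ about $z$. The letters $C,c$ denote positive absolute constants that may change from line to line. Throughout, $n$ is larger than a suitable absolute constant. For a subcube $y$ we write $A_y=A\cap y$, and regard it as a subset of a cube of dimension $\dim y$.

\section{Estimates}

Let $\kappa_k=(n-k)/(k+1)=|S_{k+1}|/|S_k|$ and $N_n(v)=v+b_n(v)$. The function $N_n$ is concave on $[0,2^n]$, with slope $\kappa_k$ between $|B_{k-1}|$ and $|B_k|$. The \emph{excess} of a non-empty set is $\ex(A)=|N(A)|-N_n(|A|)$, and we put $\ex(\emptyset)=0$. Note that \eqref{hyp} gives $(s+1)\ex(A)\le\lambda\omega$. As in \cite{KL}, we use the submodularity
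\begin{equation}\label{sub}
|N(X)|+|N(Y)|\ge|N(X\cap Y)|+|N(X\cup Y)|.
\end{equation}
We also use the following standard binomial estimates. If an integer $0<v<2^n$ has radius $s$, and $\nu=2^{-n}\min(v,2^n-v)$, then
\begin{equation}\label{binom}
b_n(v)\ge c\,2^n\nu\sqrt{\log(1/\nu)/n},\qquad 1+(s-n/2)^2/n\le C\log(1/\nu).
\end{equation}
Both inequalities reverse, up to constants, when $n/4\le s\le 3n/4$.

\subsection{Shadows in one layer}

For $F\subset S_k$ with $k<n$, let $\nabla F\subset S_{k+1}$ be the upper shadow and let
\[ g(F)=|\nabla F|-\kappa_k|F|,\qquad \cE(F)=\tfrac12\sum_\tau|F\tri\tau F|, \]
where $\tau$ runs over transpositions of coordinates. Thus $\cE(F)$ counts pairs at distance two with one point in $F$ and one in $S_k\sm F$. A point of $\nabla F$ with $j$ neighbours in $F$ contributes $1-j/(k+1)$ to $g(F)$ and lies above $j(k+1-j)$ of these pairs. The operator $\sum_\tau(1-\tau)$ on a layer has spectral gap $n$, so
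\begin{equation}\label{gain}
g(F)\ge\frac{\cE(F)}{(k+1)^2}\ge\frac{n}{(k+1)^2}\,|F|\Big(1-\frac{|F|}{|S_k|}\Big).
\end{equation}
As $\ex(B_{k-1}\cup F)=g(F)$, Harper's theorem shows that a set of radius $k-1+\theta$, with $\theta\in[0,1]$, has
\begin{equation}\label{frac}
\ex(A)\ge\tfrac{n}{(k+1)^2}\,\theta(1-\theta)|S_k|.
\end{equation}

Given $J\subset[n]$, a \emph{cell} is a set of the form $\{x\in S_k:x_J=z\}$. The next lemma is the common core of the Kahn--Kalai--Linial and Friedgut theorems on a layer, due to O'Donnell and Wimmer \cite{OW} and to Wimmer \cite{Wimmer}; see also \cite{Filmus}.

\begin{lem}\label{slice}
There is $C_1$ such that the following holds. Let $1\le k\le 2n/3$, $|J|\le n/2$, $K\ge1$ and $F\subset S_k$. If $|F\tri\tau F|\le(k/n)^{C_1K}|S_k|$ for every transposition $\tau$ of $[n]\sm J$, then
\[ \sum_{\text{cells }Z}\min(|Z\cap F|,|Z\sm F|)\le C\,\cE(F)/(nK). \]
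\end{lem}

\begin{proof}
Let $\cL=n^{-1}\sum_\tau(1-\tau)$, and take norms in the uniform probability measure on $S_k$. By the log-Sobolev inequality of Lee and Yau \cite{LY} and its equivalence with hypercontractivity \cite{DS}, we have $\|e^{-t\cL}f\|_2\le\|f\|_{4/3}$ for all $f$, where $t=C\log(n/k)$.

Let $f$ be the projection of $1_F$ to the eigenvalues of $\cL$ that are at most $K$. Then $\|1_F-f\|_2^2\le\cE(F)/(nK|S_k|)$. Put $\alpha_\tau=|F\tri\tau F|/|S_k|$. As $\cL$ commutes with $\tau$, for transpositions of $[n]\sm J$ we have
\[ \|f-\tau f\|_2^2\le e^{2tK}\alpha_\tau^{3/2}\le\alpha_\tau/K \]
if $C_1$ is large. Each cell is a layer in dimension at least $n/2$. By the spectral gap, the squared distance from $f$ to the functions constant on cells is therefore at most $\sum_\tau\alpha_\tau/(nK)=2\cE(F)/(nK|S_k|)$. The lemma follows.
\end{proof}

\subsection{Layers close to the radius}

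For $X\subset Q_n$ define $d_i(X)=|N(X)\cap S_{i+1}|-\kappa_i|X\cap S_i|$, so that $d_i(X)\ge g(X\cap S_i)\ge0$.

\begin{lem}\label{window}
Let $n^{0.9}\le k\le n/2$ and $1\le W\le n^{0.1}$ be integers. Put $\sigma=n/k^2$ and $\phi(X)=|N(X)|-\kappa_k|X|$.
\begin{enumerate}[(i)]
\item Suppose that $B_h\subset X$ with $k-1\le h\le k+W$, or that $X\subset B_h$ with $k-W\le h\le k$. If $a=|X\tri B_h|\le W|S_k|$ then $\phi(X)-\phi(B_h)\ge\ex(X)-C\sigma Wa$.
\item If $|X\tri B_k|\le W|S_k|$ then
\[ \sum_{|i-k|<W}d_i(X)\le\ex(X)+C\sigma\sum_{x\in X\tri B_k}\min\big(\big||x|-k\big|+1,W\big). \]
\end{enumerate}
\end{lem}

\begin{proof}
Note that $|\kappa_i-\kappa_k|\le C\sigma|i-k|$ for $i\ge k/2$. For (i), suppose first that $B_h\subset X$ or that $k\ge n/2-cn/W$, with $c$ small. Then the $5W$ layers next to $S_k$ on the relevant side have size at least $|S_k|/2$. So $X$ has radius $k+O(W)$, and $N_n$ has slope $\kappa_k+O(\sigma W)$ between $|B_h|$ and $|X|$, as required. In the remaining case, concavity gives $|N(X)|-\ex(X)\ge(1-a/|B_h|)|B_{h+1}|$. It then suffices to note that
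\[ |B_{h+1}|-\kappa_h|B_h|=\frac1{h+1}\sum_{j\le h}(h+1-j)\binom{n+1}{j}\le C\sigma W|B_h|, \]
as each binomial coefficient here is at most $1-c/W$ times the next.

For (ii), we count $N(X)$ layer by layer to get
\[ |N(X)|\ge|N(X\cap B_{k-W})|+\sum_{|i-k|<W}\big(\kappa_i|X\cap S_i|+d_i(X)\big)+|N(X\cup B_{k+W-1})|-|B_{k+W}|. \]
For $X=B_k$ equality holds and every $d_i$ is zero. Subtract this equality, apply (i) to $X\cap B_{k-W}$ and $X\cup B_{k+W-1}$, and use $\phi(X)-\phi(B_k)\le\ex(X)$, which holds by concavity of $N_n$.
\end{proof}

\section{Greedy splitting}

For a set $A$ of size $v$ and radius $s$, let $v^+=V_{n-1}(s)$ and $v^-=V_{n-1}(s-1)$. For a ball, these are the sizes of its two halves in any direction. For non-empty $A$, Pascal's identity gives
\begin{equation}\label{pascal}
v^++v^-=v,\qquad N_{n-1}(v^+)+N_{n-1}(v^-)=N_n(v).
\end{equation}
As a function of $v$, the quantity $v^-$ is convex, with slope $k/n$ between $|B_{k-1}|$ and $|B_k|$. Thus $nv^-$ is the total weight of a segment of size $v$. Define
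\[ \Delta_j(A)=|\{x\in A:x_j=1\}|-v^-,\qquad \Gamma(A)=\sum_j\Delta_j(A)=\sum_{x\in A}|x|-nv^-. \]
With $k=\lceil s\rceil$ we have $\Gamma(A)=\sum_{x\in A\tri B_k}\big||x|-k\big|\ge0$.

We call $A$ \emph{centred} if, for each $j$, at least half of its points have $x_j=0$. Any set can be centred by reflecting coordinates. We let $\Delta(A)$ be the value of $\max_j\Delta_j$ after centring. Then $\Delta(A)\ge0$, and $\Gamma(A)\le n\Delta(A)$ for centred $A$.

\subsection{Compressions}

The \emph{down-compression} in direction $j$ replaces each $x\in A$ with $x_j=1$ by $x-e_j$, if that point is not in $A$. The \emph{shift} from $j$ to $i$ similarly replaces $x$ with $x_j=1$ and $x_i=0$ by $x-e_j+e_i$. It is standard that neither operation increases $|N(A)|$. Down-compressions do not increase any $\Delta_j$, and repeating them produces a down-set.

\begin{lem}\label{comp}
For all $A$ and $j$ we have $\Delta_j(A)\ge-\ex(A)$. The down-compression in direction $j$ moves at most $\Delta_j(A)+\ex(A)$ points. If $\tau$ transposes $i$ and $j$ then $|A\tri\tau A|\le2(\Delta_i(A)+\Delta_j(A)+2\ex(A))$.
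\end{lem}

\begin{proof}
We may assume $A\ne\emptyset$. Let $U\subset Q_{n-1}$ be the union of the two halves of $A$ in direction $j$. The two halves of $N(A)$ have union $N(U)$ and both contain $U$, so $|N(A)|\ge N_{n-1}(|U|)+|U|$. Since $N_n(v)=N_{n-1}(v^+)+v^+$, we get $|U|\le v^++\ex(A)$. The half with $x_j=0$ has size $v^+-\Delta_j(A)$, which gives the first two statements. Applying the first statement after the shift from $j$ to $i$ shows that this shift moves at most $\Delta_j(A)+\ex(A)$ points. The third statement follows.
\end{proof}

\subsection{The cost of a split}

A \emph{greedy tree} for $A$ is a binary tree of subcubes with root $Q_n$, in which each internal node $y$ has $|A_y|\ge2$ and is split along a coordinate that divides $A_y$ as evenly as possible. The two parts are non-empty and have sizes $v_y^+-\Delta(A_y)\ge v_y^-+\Delta(A_y)$, where $v_y=|A_y|$. So each split decreases the radius by between $0$ and $1$. Suppose that a set $A$ is split along $j$ into halves $A^0,A^1$ whose sizes lie in $[v^-,v^+]$. By \eqref{pascal} and concavity, and by convexity of total weight,
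\begin{equation}\label{onestep}
N_{n-1}(|A^0|)+N_{n-1}(|A^1|)\ge N_n(v),\qquad \Gamma(A)\le\Gamma(A^0)+\Gamma(A^1)+\Delta_j(A).
\end{equation}
In particular, the leaves of a greedy tree satisfy $\sum_y\ex(A_y)\le\ex(A)$.

For a non-empty set of radius $s$ we write
\[ p=(s+1)/n,\qquad G(A)=p^{2/3}(s+1)\ex(A). \]

\begin{lem}\label{greedy}
Let $A$ be non-empty with radius $s\le2n/3$. In any greedy tree of depth at most $n/6$, the internal nodes satisfy $\sum_y\Delta(A_y)\le CG(A)$. If $A$ is a down-set then $\Gamma(A)\le CG(A)$.
\end{lem}

\begin{proof}
We make $N_m$ strictly concave. For $5n/6\le m\le n$ and $v=V_m(k-1+\theta)$ with $\theta\in[0,1]$, put
\[ \tilde N_m(v)=N_m(v)+\alpha_k(\theta-\theta^{3/2})\tbinom mk,\qquad \alpha_k=\tfrac{n}{10(k+1)^2}. \]
At $v=V_m(k)$ the slope of $N_m$ drops by $\frac{m+1}{(k+1)(k+2)}$ and the slope of the added term rises by at most $\frac32\alpha_k$, so $\tilde N_m$ is concave. By \eqref{frac}, a node $y$ of dimension $m$ has $|N(A_y)|\ge\tilde N_m(v_y)$.

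Consider a node of dimension $m+1$, size $v$ and radius $k-1+\theta$, where $1\le k\le s+1$. As $\alpha_{k-1}\ge\alpha_k$, Pascal's identity gives $\tilde N_m(v^+)+\tilde N_m(v^-)\ge\tilde N_{m+1}(v)$. The interval $[v^-,v^+]$ consists of two pieces, of lengths $Y=(1-\theta)\binom m{k-1}$ and $X=\theta\binom mk$. On these, $\tilde N_m'$ decreases at rates at least $\frac34\alpha_k(1-\theta)/Y$ and $\frac34\alpha_k\sqrt\theta/X$ respectively. Hence
\begin{align*}
2\tilde N_m(v/2)-\tilde N_m(v^+)-\tilde N_m(v^-)&=\int_{v^-}^{v^+}|\tilde N_m'(t)-\tilde N_m'(v/2)|\,dt\\
&\ge c\alpha_k\big(\sqrt\theta X+(1-\theta)Y\big)\ge c\alpha_k(k/n)^{1/3}(X+Y).
\end{align*}
In the last step we used $\theta^{3/2}\rho+(1-\theta)^2\ge c\rho^{-1/3}(\theta\rho+1-\theta)$ for $\rho=\binom mk/\binom m{k-1}\in[1/5,n/k]$. This is clear for $\theta\ge1/2$, and follows from the AM--GM inequality for $\theta\le1/2$.

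The function $t\mapsto\tilde N_m(v^+-t)+\tilde N_m(v^-+t)$ is concave on $[0,(X+Y)/2]$. So the split increases the sum of $\tilde N$ over the current leaves by at least
\[ c\alpha_k(k/n)^{1/3}\Delta(A_y)\ge c\,\Delta(A_y)/(p^{2/3}(s+1)). \]
This sum starts at no less than $N_n(|A|)$ and never exceeds $|N(A)|$, which proves the first statement.

Now let $A$ be a down-set, so that every $A_y$ is centred. Split greedily to depth $\lfloor n/6\rfloor$, stopping at single points, which have $\Gamma=0$. Let $D_t$ be the sum of $\Delta(A_y)$ over internal nodes of depth $t$. By \eqref{onestep}, $\Gamma(A)\le\sum_{i<t}D_i+nD_t$ for each $t<\lfloor n/6\rfloor$. Averaging over $t$ gives the second statement.
\end{proof}

\subsection{Sets of small radius}

For small radius a single ball suffices. The proof reverses a sequence of compressions with the help of a local estimate, which is the method of \cite{KL}.

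\begin{lem}\label{small}
If $A$ is non-empty and $p$ is at most a small absolute constant, then $|A\tri B|\le CG(A)$ for some Hamming ball $B$.
\end{lem}

\begin{proof}
Write $G=G(A)$ and $v=|A|$. We may assume that $A$ is centred, that $v\ge2$, and that $G\le cv$ with $c$ small, as otherwise the empty ball suffices. By \eqref{frac} there is $r\in\{\lfloor s\rfloor,\lceil s\rceil\}$ with $|v-|B_r||\le8G$. If $r=0$ we take any point of $A$, so assume $r\ge1$. Then $v\le2|S_r|\le|S_{r+1}|$.

Suppose that $|X|=v$, $\ex(X)\le\ex(A)$ and $a=|B_r\sm X|\le e^{-2}|S_r|$. We claim that $a\le CG$. Put $a'=|X\sm B_r|$. By the Lov\'asz form of the Kruskal--Katona theorem \cite{Lovasz}, a subset of $S_{r+1}$ whose lower shadow has size at most $a$ has size at most $\kappa_ra(a/|S_r|)^{1/r}\le\kappa_ra\frac r{r+2}$. So Harper's theorem for $X\cap B_r$ and $X\cup B_r$, together with \eqref{sub}, gives
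\[ |N(X)|\ge|B_{r+1}|+\kappa_{r+1}a'-\kappa_ra\tfrac r{r+2}. \]
By concavity, $N_n(v)\le|B_{r+1}|+\kappa_{r+1}(a'-a)$. Therefore $\ex(A)\ge a\frac{n-2r-1}{(r+1)(r+2)}$, which proves the claim.

Now compress $A$ to a down-set $A^*$. By Lemma \ref{greedy} we have $\Gamma(A^*)\le CG$, and so $|B_r\sm A^*|\le CG$. The same lemma gives $\Delta(A)\le CG$, so each compression moves at most $v^-+\Delta(A)\le pv+CG$ points. Undo the compressions one at a time. At each step $a$ remains below $e^{-2}|S_r|$, and the claim returns it to at most $CG$. Hence $|A\tri B_r|\le CG$.
\end{proof}

\section{Stability for sets with no exceptional coordinate}

In this section we prove our analogue of the Kahn--Kalai--Linial theorem. We would like to apply Lemma \ref{slice} to each layer of $A$. The obstacle is that much of $A$ may lie in distant layers, where the ratio $\kappa_i$ is too small. We therefore compress $A$ gradually, and cut off each layer in turn when it is partly full.

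\begin{lem}\label{regular}
There is $C_2$ such that the following holds. Let $T\ge8$ be an integer and let $A$ be non-empty and centred, with radius $s$ and $p\le\frac12-\frac2T$. Let $K\ge C_2Tp^{-1/3}$ be an integer and put $\zeta=p^{C_2K}$. If $n\ge\zeta^{-2}$ and $\Delta(A)\le\zeta|A|$, then $|A\tri B|\le CG(A)/K$ for some $B\in\{\emptyset,B_{\lceil s\rceil-1},B_{\lceil s\rceil}\}$.
\end{lem}

\begin{proof}
Let $k=\lceil s\rceil$ and $G=G(A)$, and define $\sigma,\phi$ as in Lemma \ref{window}. Then $\ex(A)\le\sigma G$. We may assume $G\le K|A|$, or else we take $B=\emptyset$. The hypotheses give $K\le\log n$ and $p\ge n^{-0.01}$. For $h\le k+2K$ we have $|S_{h-1}|\le(1-4/T)|S_h|$, and so $|B_h|\le T|S_h|/4$. Every layer within distance $K+2$ of $k$ has size at least $p^{3K}|S_k|$.

If $|A\cap S_k|\le|S_k|/2$ we \emph{work outwards}: we put $h_t=k-1+t$ and $X_0=A\cup B_{h_0}$. Otherwise we \emph{work inwards}: we put $h_t=k-t$ and $X_0=A\cap B_{h_0}$. Let $a=|X_0\tri B_{h_0}|$. In both cases $|A\tri B_{h_0}|\le2a$ and $a\le T|S_k|/4$. We will show that $a\le CG/K$.

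For $t=1,\dots,K$, let $R_t$ be the layer $B_{h_t}\tri B_{h_{t-1}}$. The \emph{load} of a set $X$ in $R_t$ is $|R_t\cap X|/|R_t|$ when we work outwards and $|R_t\sm X|/|R_t|$ when we work inwards. At step $t$ we apply down-compressions to $X_{t-1}$ until we reach a set $X$ that is a down-set or has load at least $1/3$ in $R_t$. Let $F_t=X\cap R_t$, and write the load as $m_t/|R_t|$. We put $X_t=X\cup B_{h_t}$ when we work outwards and $X_t=X\cap B_{h_t}$ when we work inwards. Then $a_t:=|X_t\tri B_{h_t}|=a-\sum_{i\le t}m_i$.

\medskip\noindent\emph{The excess.} Let $Y$ be whichever of $A\cap B_{h_0}$ and $A\cup B_{h_0}$ is not $X_0$. We have $\phi(A)-\phi(B_{h_0})=\ex(A)$. So \eqref{sub} and Lemma \ref{window}(i) show that $\phi(X_0)-\phi(B_{h_0})$ and $\ex(Y)$ are at most $\ex(A)+C\sigma Ta$.

At step $t$, whichever of $X\cap B_{h_t}$ and $X\cup B_{h_t}$ is not $X_t$ is a segment $P_t$ with top layer $F_t$. It satisfies $\phi(P_t)-\phi(B_{h_{t-1}})\ge g(F_t)-C\sigma tm_t$. So \eqref{sub} gives
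\[ \phi(X_t)-\phi(B_{h_t})+g(F_t)\le\phi(X_{t-1})-\phi(B_{h_{t-1}})+C\sigma tm_t. \]
Summing, and applying Lemma \ref{window}(i) with $W=T+t$, we get
\begin{equation}\label{star}
\ex(X_t)+\sum_{i\le t}g(F_i)\le\ex(A)+C\sigma(Ta+\Sigma_t),\qquad\text{where }\Sigma_t=\sum_{i\le t}im_i+ta_t.
\end{equation}
In particular, $Y$, every $P_t$ and every set occurring in the process have excess at most $n^{-2/3}|S_k|$.

\medskip\noindent\emph{The gain from each layer.} Convexity of $v\mapsto v^-$ gives $\Delta_j(X\cap B_h)+\Delta_j(X\cup B_h)\le\Delta_j(X)$. By Lemma \ref{comp}, applied to $Y$ and the $P_t$, each cut therefore increases $\Delta_j$ by at most $n^{-2/3}|S_k|$. So every set $X$ in the process has $\Delta_j(X)+\ex(X)\le2T\zeta|S_k|\le\sqrt\zeta\,|R_t|$ for all $j$ and $t$. By Lemma \ref{comp} again, a single compression changes a load by at most $\sqrt\zeta$, and $|F_t\tri\tau F_t|\le4\sqrt\zeta\,|R_t|$ for all $\tau$.

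Let $X$ be the set reached at step $t$. Apply Lemma \ref{window}(ii) to $X$, with $W=T$ and with the index $h$ of $R_t$ in place of $k$. This gives $d_{h-1}(X)+d_h(X)\le n^{-1/2}|R_t|$. The density of $X$ in $S_{i+1}$ exceeds its density in $S_i$ by at most $d_i(X)/|S_{i+1}|$. So the load of $X$ in $R_{t+1}$ exceeds its load in $R_t$ by at most $n^{-1/2}$. The initial load is at most $1/2$, so by induction $m_t\le\frac23|R_t|$ for all $t$. Now Lemma \ref{slice} with $J=\emptyset$, together with \eqref{gain}, gives
\begin{equation}\label{kkl}
g(F_t)\ge c\sigma Km_t.
\end{equation}

\medskip\noindent\emph{The distant points.} We claim that $\Sigma_K\le C(G+p^{-1/3}Ta)$. For $h\in\mathbb Z$ and $x\in Q_n$, let $j_h(x)$ be $|x|-h$ if $|x|>h$ and $h+1-|x|$ otherwise. For $h\le k$, the average of $j_h$ over $B_h$ is at most $T$.

Suppose first that $X_T$ is a down-set. Then no further compressions occur, so
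\[ \Sigma_K\le Ta+\sum_{x\in X_T\tri B_{h_T}}j_{h_T}(x). \]
The last sum is $\Gamma(X_T)$ plus the same sum for a segment of size $|X_T|$, and the latter is at most $Ta$. By \eqref{star} we have $\ex(X_T)\le\ex(A)+C\sigma Ta$. So Lemma \ref{greedy} gives $\Gamma(X_T)\le C(G+p^{-1/3}Ta)$, as required.

If $X_T$ is not a down-set, then $m_t\ge|R_t|/3$ for all $t\le T$. When we work outwards this contradicts $a\le T|S_k|/4$. When we work inwards it gives $a\ge c|B_k|$, so $\Sigma_K\le\sum_{x\in B_k}j_k(x)\le T|B_k|\le CTa$. This proves the claim.

Finally, $Ka\le K\sum_{t\le K}m_t+\Sigma_K$. Combining \eqref{star}, \eqref{kkl} and the claim gives $Ka\le C(G+p^{-1/3}Ta)$, where $C$ does not depend on $C_2$. For large $C_2$ this yields $a\le CG/K$.
\end{proof}

\section{Sets of radius close to $n/2$}

Near the middle layer, $A$ is much larger than one layer, and the trivial bound on $a$ used above is too weak. Instead we show that after a small change the total weight of $A$ is nearly minimal.

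\begin{lem}\label{coarse}
There is $c_0>0$ such that the following holds. Let $A$ be centred, with radius $s$ and density $\mu=|A|/2^n\in[e^{-c_0n},1-e^{-n^{1/3}}]$. Put $\ell=|S_{\lceil s\rceil}|$, $\Lambda=\max(n^{1/3},\log(1/\mu))$ and $\gamma=\sqrt{\Lambda/n}$. If $\lambda\ge1$ and $\ex(A)\le\lambda\ell/n$, then there is $A'$ with $|A'|=|A|$,
\[ \Gamma(A')\le C\lambda\ell\qquad\text{and}\qquad|A\tri A'|\le C(\gamma+n^{-1/6})\lambda\ell. \]
\end{lem}

We fix the setting of this lemma for the rest of the section. Note that $\gamma$ is small. Put $D=\lceil\gamma^{-2}\rceil$, so that $D/n\le2\gamma$.

\subsection{The effect of one split}

For a subcube $y$ of dimension $m$, let $v_y=|A_y|$ and $\mu_y=v_y/2^m$. Define its \emph{mass} $w_y=|\pl A\cap y|$, and put $\bar e_y=w_y-b_m(v_y)$. Mass is additive, and $\bar e_y\ge\ex(A_y)$ if $A_y\ne\emptyset$. By \eqref{onestep}, a greedy split does not increase the sum of the $\bar e_y$. We call $y$ \emph{good} if
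\[ e^{-2\Lambda}\le\mu_y\le1-e^{-2\Lambda}\qquad\text{and}\qquad\bar e_y\le(D/n)w_y, \]
and \emph{bad} otherwise. We only consider subcubes with $m\ge n/2$. By \eqref{binom}, at a good node $A_y$ has radius $m/2+O(\gamma n)$. In that range consecutive layers have ratio $1+O(\gamma)$, the function $b_m$ has slope $O(\gamma)$, and this slope changes by $O(1/n)$ per unit of radius.

For a free coordinate $j$ of $y$, define
\[ \beta_j(y)=\sum_{x\in A_y}(-1)^{x_j},\qquad u_j(y)=2\beta_j(y)/w_y. \]
With $\Psi_y=v_y^+-v_y^-$ we have $2\Delta_j(A_y)=\Psi_y-\beta_j(y)$ and $2\Delta(A_y)=\Psi_y-\min_j|\beta_j(y)|$.

Let $y$ be good, and let $y_0,y_1$ be its halves in a greedy split. Then $w_y=(2+O(\gamma))\Psi_y$. Each half $y'$ has $w_{y'}\ge b_{m-1}(v_{y'})=(\frac12+O(\gamma))w_y$, and so $w_{y'}=(\frac12+O(\gamma))w_y$. Lemma \ref{comp}, applied to $A_{y'}$ and its reflections, gives $|u_j(y')|\le1+O(\gamma)$. Since $u_j(y)$ is the mass-weighted average of $u_j(y_0)$ and $u_j(y_1)$, we obtain the first of the following facts. The second follows from the formula for $\Delta(A_y)$.
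\begin{enumerate}[(a)]
\item If $|u_j(y)|\ge0.9$, then $u_j(y_0)$ and $u_j(y_1)$ have the same sign as $u_j(y)$ and absolute value at least $0.7$.
\item If some $|u_j(y)|<0.95$, in which case we call $y$ \emph{costly}, then $\Delta(A_y)\ge w_y/100$.
\end{enumerate}

\begin{lem}\label{bessel}
With $y,y_0,y_1$ as above, any set $J$ of at most $D$ free coordinates of $y_0$ satisfies $\sum_{j\in J}(u_j(y_0)-u_j(y_1))^2\le C$.
\end{lem}

\begin{proof}
Identify $z\in\{0,1\}^J$ with the corresponding subcube of $y$, and let $z^j$ be $z$ with coordinate $j$ flipped. We first show that for each $j\in J$,
\begin{equation}\label{smooth}
\sum_z|w_z-w_{z^j}|\le C\gamma w_y.
\end{equation}
Split $y$ along the coordinates of $J$ in a fixed order, halting at any node with $\bar e>w/2$. At a node that does not halt, the sizes of the two halves differ by at most $w$, which is at most twice $b$ of the node. So the radius changes by $O(1)$, and by \eqref{pascal} the sum of the $\bar e$ increases by at most $Cw/n$. All radii therefore remain $m/2+O(\gamma n)$, and the leaves have total $\bar e$ at most $\bar e_y+CDw_y/n\le C\gamma w_y$. In particular the $z$ that lie in halted nodes have total mass at most $C\gamma w_y$.

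Consider adjacent $z,z'$ with $w_z\le w_{z'}$. If $z'$ lies in a halted node, we bound $w_{z'}-w_z$ by $w_{z'}$. Otherwise we use $|v_z-v_{z'}|\le w_{z'}$, which gives
\[ w_z\ge b_{m-|J|}(v_z)\ge b_{m-|J|}(v_{z'})-C\gamma w_{z'}=w_{z'}-\bar e_{z'}-C\gamma w_{z'}. \]
Summing proves \eqref{smooth}.

Let $\theta\in\mathbb R^J$ be a unit vector and $f(z)=\sum_j\theta_j(-1)^{z_j}$. Every edge between $y_0$ and $y_1$ with exactly one end in $A$ has an end in $\pl A$. So
\[ \sum_j\theta_j(\beta_j(y_0)-\beta_j(y_1))\le\sum_z|f(z)|w_z\le w_y+\sum_zw_zf(z)\tanh f(z). \]
Expand the factor $f(z)$ and pair $z$ with $z^j$. As $\tanh$ is $1$-Lipschitz and bounded by $1$, the last sum is at most
\[ \sum_j|\theta_j|\sum_{z:z_j=0}\big(|w_z-w_{z^j}|+2|\theta_j|w_z\big)\le C\sqrt D\gamma w_y+2w_y\le Cw_y. \]
Thus $\sum_j(\beta_j(y_0)-\beta_j(y_1))^2\le Cw_y^2$. The lemma follows, as $w_{y_0}/w_{y_1}=1+O(\gamma)$ and $D\gamma^2\le2$.
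\end{proof}

\subsection{Following a random branch}

\begin{proof}[Proof of Lemma \ref{coarse}]
Let $h=\lfloor\delta n\rfloor$, where $\delta>0$ is a small absolute constant. Build a greedy tree of depth at most $2h$ by splitting every good node of smaller depth. By Lemma \ref{greedy}, the internal nodes have $\sum\Delta(A_y)\le C\lambda\ell$. By (b), the costly internal nodes have total mass at most $C\lambda\ell$.

The bad nodes with $\bar e_y>(D/n)w_y$ have total mass at most $(n/D)\ex(A)\le\lambda\ell/D$. Any other bad node has $w_y\le2b_m(v_y)\le2ne^{-2\Lambda}2^m$, whereas $\ell\ge ce^{-\Lambda}2^n/\sqrt n$. So all bad nodes together have mass at most $C\lambda\ell/D$.

Follow a random branch from the root, choosing children in proportion to mass. Freeze $u_j$ when the branch ends or is about to split along $j$. Then each $u_j$ is a martingale. Call a good node \emph{crowded} if at least $D$ free coordinates have $|u_j|<0.9$.

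Suppose that we reach a crowded node of depth at most $h$. Fix a set $J$ of $D$ such coordinates, and continue for $t=\lfloor cD\rfloor$ steps, with $c$ small. By Lemma \ref{bessel} and Doob's inequality, the expected number of $j\in J$ for which $u_j$ ever moves by $0.05$ is at most $Ct\le D/4$. At most $t<D/2$ coordinates are split. So with probability at least $1/2$, either we meet a bad node or we pass through $t$ costly internal nodes. It follows that the crowded nodes of depth at most $h$ with no crowded ancestor have total mass at most $C\lambda\ell/D$.

Choose $h'\le h$ so that the good nodes of depth $h'$ have $\sum\Delta(A_y)\le C\lambda\ell/n$. Cut the tree at depth $h'$ and at all crowded nodes. Call a leaf \emph{stopped} if it is bad or crowded. Form $A'$ by replacing $A_y$, in each stopped leaf, by a segment of the same size.

To bound $\Gamma(A')$, fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $[0,\infty)$ and $\chi=1$ on $(-\infty,-\frac12]$. As $A$ is centred, $\sum_j\chi(u_j)=0$ at the root. By (a), at an internal node only the fewer than $D$ coordinates with $|u_j|<0.9$ can change $\chi(u_j)$, and these exist only at costly nodes. By Taylor's theorem and Lemma \ref{bessel}, each such step increases the expectation of $\sum_j\chi(u_j)$ by at most $C$. Writing $j(y)$ for the coordinate split at $y$, we deduce
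\[ \sum_{y\text{ internal}}w_y\chi(u_{j(y)}(y))+\sum_{y\text{ leaf}}\ \sum_{j\text{ free}}w_y\chi(u_j(y))\le C\lambda\ell. \]
At a good node we have $\Delta_j(A_y)\le C\Delta(A_y)+Cw_y\chi(u_j(y))$. Indeed, if $u_j\ge0$ then $\Delta_j(A_y)\le\Delta(A_y)$. If $u_j<0$ then $\Delta_j(A_y)\le w_y$, and either $y$ is costly or $\chi(u_j)=1$. Segments have $\Gamma=0$, so \eqref{onestep} gives
\[ \Gamma(A')\le\sum_{y\text{ internal}}\Delta_{j(y)}(A_y)+\sum_{y\text{ unstopped leaf}}\ \sum_{j\text{ free}}\Delta_j(A_y)\le C\lambda\ell. \]

It remains to bound $|A\tri A'|$, which is at most $2\sum\min(v_y,2^m-v_y)$ over the stopped leaves. These leaves have total mass at most $C\gamma^2\lambda\ell$. If $\Lambda=n^{1/3}$, then \eqref{binom} bounds each term by $C\sqrt n\,w_y$, for a total of at most $Cn^{-1/6}\lambda\ell$.

Otherwise $\mu=e^{-\Lambda}$. By \eqref{binom}, a leaf with $\mu_y\le\sqrt\mu$ has $v_y\le Cw_y/\gamma$, so the stopped leaves of this kind contribute at most $C\gamma\lambda\ell$. A greedy split at a good node produces densities $\mu_y(1\pm\beta_{j(y)}/v_y)$, where $|\beta_{j(y)}|\le\Psi_y\le C\gamma v_y$. Hence the leaves satisfy
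\[ \sum_y2^{\dim y-n}\mu_y^2\le\mu^2(1+C\gamma^2)^h\le\mu^{7/4} \]
if $\delta$ is small. So the leaves with $\mu_y>\sqrt\mu$ contain at most $\mu^{5/4}2^n\le\ell/n$ points of $A$.
\end{proof}

\section{The structure theorems}

\subsection{Rounding to a union of balls}

The following lemma converts information about cells into balls of the whole cube. Its proof repairs a function one coordinate at a time, as in Lipschitz testing \cite{JR,CDJS}.

\begin{lem}\label{round}
Let $n^{0.99}\le k\le n/2$ and $W,|J|\le n^{0.01}$, and put $I=\{i:|i-k|<W\}$. Suppose that $n^{-0.01}\le|S_i|/|S_k|\le n^{0.01}$ whenever $|i-k|\le W$, and that $\sum_{i\in I}d_i(A)\le n^{-1/2}|S_k|$. Then there are $t\in[\frac13,\frac23]$ and a union $U$ of at most $2^{|J|}$ balls, with centres supported on $J$, such that $U$ differs in at most $n^{-1/4}|S_k|$ points from
\[ B_{k-W}\cup\bigcup\{Z:Z\text{ is a cell of some }S_i,\ i\in I,\text{ with }|A\cap Z|>t|Z|\}. \]
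\end{lem}

\begin{proof}
Let $q=k/n$, and let $\pi$ be the $q$-biased measure on $\{0,1\}^J$. For $|i-k|\le W$, the cell $\{x\in S_i:x_J=z\}$ has size $(1+O(n^{-0.9}))\pi(z)|S_i|$. Let $\rho(z,i)$ and $\bar\rho(z,i)$ be the densities of $A$ and $N(A)$ in it.

Two cells that are joined by an edge are joined biregularly, so $\bar\rho$ in one is at least $\rho$ in the other. Thus $\xi(z,i)=\bar\rho(z,i+1)-\rho(z,i)$ is non-negative, and by hypothesis $\mathbb E_\pi\sum_{i\in I}\xi(z,i)\le2n^{-0.49}$. For $z_j=0$ and $z'=z+e_j$, the same observation gives
\[ \rho(z,i+1)\le\rho(z,i)+\xi(z,i),\quad \rho(z,i)\le\rho(z',i)+\xi(z',i),\quad \rho(z',i+2)\le\rho(z,i)+\xi(z,i). \]
Choose $t\in[\frac13,\frac23]$ uniformly, and put $f(z)=k-W+|\{i\in I:\rho(z,i)>t\}|$. Let $\nu_j(f)$ be the $\pi$-average, over edges $zz'$ in direction $j$, of the distance from $f(z')-f(z)$ to $[0,2]$. By the three inequalities, for some $t$ we have $\sum_j\nu_j(f)\le Cn^{-0.47}$, and also $\{i\in I:\rho(z,i)>t\}$ is an initial interval of $I$ except with $\pi$-probability $Cn^{-0.47}$.

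Define an operator $P_j$ as follows. On each edge $zz'$ in direction $j$, it preserves $(1-q)f(z)+qf(z')$ and moves $f(z')-f(z)$ to the nearest point of $[0,2]$. Then $\mathbb E_\pi|P_jf-f|\le\nu_j(f)$. The operator preserves order and mean, and commutes with adding constants. From $P_jf-P_jf'\le P_j\max(f,f')-P_jf'$ we get $\mathbb E(P_jf-P_jf')_+\le\mathbb E(f-f')_+$. Applied to the two halves of the cube in another direction $j'$, this shows that $P_j$ does not increase $\nu_{j'}$.

Apply all the $P_j$ in turn and then the map $x\mapsto\lfloor x+\frac12\rfloor$. We obtain an integer function $f^*$ with values in $[k-W,k+W-1]$, with all increments in $[0,2]$, and equal to $f$ except with probability $Cn^{-0.47}$. So $U=\{x:|x|\le f^*(x_J)\}$ satisfies the required approximation. As $f^*(z)-|z|$ is $1$-Lipschitz, $U$ is the union of the balls $B((z,0),f^*(z)-|z|)$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{union}}

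Let $A$ satisfy \eqref{hyp}, with radius $s$, and put $k=\lceil s\rceil$ and $p=(s+1)/n$. Let $L$ be larger than a suitable absolute constant. We prove the theorems with $L$ in place of $\lambda/\eps$ in the bounds on depth, $|J|$ and number of balls, and with error at most $C\lambda\omega/L$. For Theorem \ref{union}(ii) we assume $p\ge\frac12-\frac1L$. Taking $L$ to be a large multiple of $\lambda/\eps$ then gives the stated results.

We may assume $n\ge2^{C_0L}$ with $C_0$ large, as otherwise we can treat each point of $A$ as a ball of radius zero. Recall that $G(A)\le p^{2/3}\lambda\omega$.

\medskip\noindent\textbf{Case 1: $p\le L^{-3/2}$.} By Lemma \ref{small}, $A$ is within $C\lambda\omega/L$ of a single ball.

\medskip\noindent\textbf{Case 2: $p\ge\frac12-\frac1L$.} It suffices to prove Theorem \ref{union}(ii). We may assume that $A$ is centred. Here $\omega$, $b_n(|A|)$ and the sizes of all layers within distance $O(L)$ of $k$ are within constant factors of $\ell=|S_k|$. By \eqref{binom} we have $\gamma\le C/L$ in Lemma \ref{coarse}. That lemma gives $A'$ with
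\[ |A\tri A'|\le C\lambda\ell/L,\qquad\sum_{x\in A'\tri B_k}\big||x|-k\big|\le C\lambda\ell. \]
Hence $|A\tri B_k|\le C(\lambda/L+L)\ell$. If $\lambda\ge L^2$ then $U=B_k$ suffices, so assume $\lambda<L^2$. Then $|A\tri B_k|\le W\ell$ for an integer $W=\Theta(L)$, and
\[ \sum_{x\in A\tri B_k}\min\big(\big||x|-k\big|+1,W\big)\le C\lambda\ell. \]
So at most $C\lambda\ell/L$ points of $A\tri B_k$ lie outside the layers indexed by $I=\{i:|i-k|<W\}$. Lemma \ref{window}(ii) gives $\sum_{i\in I}d_i(A)\le C\lambda\ell/n$. By \eqref{gain}, $\sum_{i\in I}\cE(A\cap S_i)\le Cn\lambda\ell$.

Let $\alpha_{jj'}\ell$ be the number of points of $A\tri\tau A$ in these layers, where $\tau$ transposes $j$ and $j'$. By averaging, some $j_0$ has $\sum_j\alpha_{jj_0}\le C\lambda$. Let $\zeta=2^{-C_3L}$ with $C_3$ large, and put $J=\{j:\alpha_{jj_0}>\zeta\}$. Then $|J|\le C\lambda/\zeta\le2^{CL}$. For $j,j'\notin J$ we have $\alpha_{jj'}\le2\alpha_{jj_0}+\alpha_{j'j_0}\le3\zeta$. Applying Lemma \ref{slice} with $K=L$ to each layer indexed by $I$, we find that the cells of these layers satisfy
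\[ \sum_Z\min(|Z\cap A|,|Z\sm A|)\le C\lambda\ell/L. \]
The set $U$ from Lemma \ref{round} therefore has $|A\tri U|\le C\lambda\ell/L$.

\medskip\noindent\textbf{Case 3: $L^{-3/2}<p<\frac12-\frac1L$.} We first prove Theorem \ref{main}. Put
\[ T=\lceil20p^{2/3}L\rceil,\qquad K=\lceil2C_2Tp^{-1/3}\rceil,\qquad\zeta=p^{2C_2K}. \]
Then $K=\Theta(p^{1/3}L)$, so $\zeta\ge2^{-CL}$. Let $d=2^{O(L)}$ be an integer with $d\ge\max(L/\zeta,2^L)$. Build a greedy tree of depth at most $d$ by splitting each node of smaller depth with $\Delta(A_y)>\zeta|A_y|$.

By Lemma \ref{greedy}, the leaves of depth $d$ contain at most $CG(A)/(\zeta d)\le C\lambda\omega/L$ points of $A$. In these leaves we take the empty ball. Every other leaf has dimension at least $n-d$ and radius in $[s-d,s]$. After centring it satisfies the hypotheses of Lemma \ref{regular}, which approximates $A_y$ by a ball with error at most $C(s+1)\ex(A_y)/L$. As $\sum_y\ex(A_y)\le\ex(A)$, we obtain a piecewise ball $H$ of depth $d$ with $|A\tri H|\le C\lambda\omega/L$. This completes the proof of Theorem \ref{main}.

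It remains to prove Theorem \ref{union}(i) in this case. We may assume $n\ge2^{d^2}$, as otherwise single points suffice. By concavity $b_n(|A|)\ge(\kappa_k-1)|A|$, so $\omega\ge c|A|/L\ge cp|S_k|/L$. We may therefore assume $\lambda\le L^2$, as otherwise $U=\emptyset$ suffices. Then $\ex(A)\le n^{-0.9}|S_k|$. Note also that $2^{-d}|S_k|\le\omega/L$.

Each non-empty part of $H$ has the form $y\cap B(z_y,r_y)$, with $z_y\in y$ and $k-d-2\le r_y\le k$. There are at most $2^d$ centres $z_y$. Choose an integer $W=\Theta(dL)$ with $W>d+2$ and $|B_{k-W}|\le16^{-d}|S_k|$. Let $J$ consist of all coordinates split in the tree, and all coordinates in which two centres at distance at most $2^d$ differ. Then $|J|\le16^d$. Any two centres either agree outside $J$ or are \emph{far}, meaning at distance more than $2^d$.

Let $X$ be the union of the balls $B(z,k-W)$ over all centres $z$, and of the sets $B(z,k+W)\cap B(z',k+W)$ over far pairs. Suppose that $z,z'$ are at distance $R>2^d$, and that $x$ is uniformly random at a distance $i\in(k-W,k+W]$ from $z$. For $x$ to lie in $B(z',k+W)$, it must agree with $z'$ on at least $R/2-W$ of the $R$ coordinates where $z$ and $z'$ differ. The expected number of these agreements is at most $(\frac12-\frac1{2L})R$. By Hoeffding's inequality the probability is at most $e^{-cR/L^2}$. It follows that $|X|\le C4^{-d}|S_k|$.

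Take each centre $z$ in turn as the origin. We have $|A\tri B(z,k)|\le2|B_k|\le W|S_k|$, so Lemma \ref{window}(ii) verifies the hypothesis of Lemma \ref{round}. This gives a union $U_z$ of at most $2^{|J|}$ balls. Let $U=\bigcup_zU_z$, which is a union of at most $2^{d+16^d}$ balls.

Consider the cells, with respect to all centres, at distances in $(k-W,k+W)$ from their centre. Each lies in a single leaf. Two distinct cells can meet only in $X$, and a cell that is not contained in $H$ can meet $H$ only in $X$. Up to $|X|+2^dn^{-1/4}|S_k|$ points, $H\sm U$ is covered by disjoint cells inside $H$ in which $A$ has density at most $2/3$. Up to the same error, $U\sm H$ is covered by cells not contained in $H$ in which $A$ has density at least $1/3$. Each point lies in at most $2^d$ cells, so
\[ |H\tri U|\le3|A\tri H|+C2^d\big(|X|+n^{-1/4}|S_k|\big)\le C\lambda\omega/L. \]
This completes the proof of Theorem \ref{union}.\qed

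\section{Sharpness}

Our example perturbs the radius of a ball by a dual tribes function, which is also the extremal example in \cite{KeLi}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $h$ with $50\eps<2^{-h}\le100\eps$, and let $w=\lfloor\lambda/(2000\eps)\rfloor$. Define a monotone function $f$ of $h+w2^w$ bits as follows: $f=1$ if the first $h$ bits are all $1$ and each of the remaining $2^w$ blocks of $w$ bits contains a $1$. Then $\mathbb P(f=1)\ge2^{-h}/4>12\eps$. The total influence of $f$, that is, the expected number of pivotal bits, satisfies $I(f)\le2^{1-h}(h+w)\le\lambda/4$ if $c$ is small.

Let $J$ be a set of coordinates consisting of two copies of the input of $f$. For $z=(z',z'')\in\{0,1\}^J$ put $F(z)=f(z')-f(\overline{z''})$, where the bar denotes complementation. With $n=2r+1$, define
\[ A=\{x:|x|\le r+F(x_J)\}. \]
Complementing all coordinates and exchanging the two copies negates $F$, and so exchanges $A$ with its complement. Thus $|A|=2^{n-1}$.

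The function $|x|-F(x_J)$ is $1$-Lipschitz, so
\[ |\pl A|\le\sum_z\binom{n-|J|}{r+1+F(z)-|z|}. \]
For bounded $t$ we have $\binom m{m/2+t}=2^m\sqrt{2/(\pi m)}\big(1-(\frac14+2t^2)/m+O(m^{-2})\big)$. As $\mathbb EF=0$ and $\operatorname{Cov}(F,|z|)=I(f)/2$, we get for $n\to\infty$ that
\[ \frac{|\pl A|}{\binom n{r+1}}\le1+\frac{|J|/2-2\operatorname{Var}(F-|z|)+o(1)}n\le1+\frac{2I(f)+o(1)}n. \]
So \eqref{hyp} holds for large $n$.

Let $d=2^{w-1}$. Consider a subcube $y$ of codimension at most $d$, and a ball $B$ of $y$. Fix the remaining coordinates of $J$, so that $x_J=z$. The sections of $A$ and $B$ are then balls whose radii differ, modulo $2$, by $F(z)$ plus a constant independent of $z$. Whenever the radii differ, the sizes differ by at least $(1-o(1))\binom nr$ times the measure of the section. Therefore
\[ |A_y\tri B|\ge(1-o(1))\tbinom nr\,2^{\dim y-n}\min\big(\mathbb P_y(F\text{ odd}),\mathbb P_y(F\text{ even})\big). \]
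In $y$ the inputs $z'$ and $z''$ are independent, and at least half of the blocks of $z'$ are entirely free. So $\mathbb P_y(f(z')=0)\ge1-e^{-1/2}>1/3$, and the minimum above is at least $\mathbb P_y(f(z')=1)/3$.

Now suppose that $H$ has at most $2^{d/2}$ parts. Those of codimension more than $d$ have total measure at most $2^{-d/2}\le\eps$. Summing over the others gives $|A\tri H|\ge(11/3-o(1))\eps\binom nr>\eps\omega$. As $d/2\ge2^{c\lambda/\eps}$, the theorem follows.
\end{proof}

\section{Concluding remarks}

Lemma \ref{coarse} also bears on the coarser problem of approximating a dense set by one ball. Suppose that $\eps\le|A|/2^n\le1-\eps$ for fixed $\eps$, that $A$ is centred, and that $|\pl A|\le(1+\lambda/n)b_n(|A|)$ with $\lambda\ge1$. Separating the points within $\sqrt\lambda$ layers of $k=\lceil s\rceil$ from the rest, we get
\[ |A\tri B_k|\le C\big(\sqrt\lambda+\lambda n^{-1/6}\big)2^n/\sqrt n. \]
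This is $o(2^n)$ when $\lambda=o(n^{2/3})$. The Lov\'asz-type bound used in \cite{KL} is $(1+O_\eps(n^{-1/2}))b_n(|A|)$ in this range. So the conjecture at the end of \cite{KL}, which concerns $\lambda=O(\sqrt n)$, holds for large $n$. The scale $\sqrt n$ is not tight, contrary to the remark made there: a majority set that ignores $\Theta(\sqrt n)$ coordinates is itself within $o(2^n)$ of a ball.

We have determined the optimal depth for piecewise balls, but not the optimal number of balls in Theorem \ref{union}(i). The extra exponential arises only in Case 3, where $A$ may have many distant centres, and where we pass from a decision tree to the set of all coordinates that it uses. We expect that this loss can be avoided.

\begin{conjecture}
Under the hypotheses of Theorem \ref{main}, there is a union $U$ of at most $2^{2^{C\lambda/\eps}}$ Hamming balls with $|A\tri U|\le\eps\omega$.
\end{conjecture}

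\begin{thebibliography}{99}
\bibitem{BL} B. Bollob\'as and I. Leader, Isoperimetric inequalities and fractional set systems, \emph{J. Combin. Theory Ser. A} 56 (1991), 63--74.
\bibitem{CDJS} D. Chakrabarty, K. Dixit, M. Jha and C. Seshadhri, Property testing on product distributions: optimal testers for bounded derivative properties, arXiv:1404.0718.
\bibitem{DS} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, \emph{Ann. Appl. Probab.} 6 (1996), 695--750.
\bibitem{Eldan} R. Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015), 561--624.
\bibitem{Ellis} D. Ellis, Almost isoperimetric subsets of the discrete cube, arXiv:1310.8179.
\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, \emph{Discrete Analysis} 2018:9.
\bibitem{Filmus} Y. Filmus, Orthogonal basis for functions over a slice of the Boolean hypercube, \emph{Electron. J. Combin.} 23 (2016), P1.23.
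\bibitem{Friedgut} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.
\bibitem{Harper} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.
\bibitem{JR} M. Jha and S. Raskhodnikova, Testing and reconstruction of Lipschitz functions with applications to data privacy, \emph{SIAM J. Comput.} 42 (2013), 700--731.
\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, \emph{Proc. 29th FOCS} (1988), 68--80.
\bibitem{KLedge} P. Keevash and E. Long, A stability result for the cube edge isoperimetric inequality, \emph{J. Combin. Theory Ser. A} 155 (2018), 360--375.
\bibitem{KL} P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, arXiv:1807.09618.
\bibitem{KeLi} N. Keller and N. Lifshitz, Approximation of biased Boolean functions of small total influence by DNF's, arXiv:1703.10116.
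\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998), 1855--1873.
\bibitem{Lovasz} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979, Exercise 13.31.
\bibitem{OW} R. O'Donnell and K. Wimmer, KKL, Kruskal--Katona, and monotone nets, \emph{SIAM J. Comput.} 42 (2013), 2375--2399.
\bibitem{PR} M. Przykucki and A. Roberts, Vertex-isoperimetric stability in the hypercube, arXiv:1808.02572.
\bibitem{Raty} E. R\"aty, Uniqueness in Harper's vertex-isoperimetric theorem, arXiv:1806.11061.
\bibitem{Wimmer} K. Wimmer, Low influence functions over slices of the Boolean hypercube depend on few coordinates, \emph{Proc. 29th CCC} (2014), 120--131.
\end{thebibliography}

\end{document}
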